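\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SN}{\mathbb{N}}
\newcommand{\SR}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Prob}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\tnu}{\widetilde{\nu}}

\begin{document}

\title[The exact order of the concentration of additive functions]{The exact order of the concentration of certain additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the concentration function of the additive functions with decaying, well-spaced prime values studied by Koukoulopoulos. The logarithmic factor in his upper bound disappears when the prime values have constant sign, and in general it is replaced by an explicit sum over pairs of primes at which the signs differ. For $f(n)=\sum_{p|n}(\log p)^{-c}$ we settle the case $c=1$, and for $c>1$ we refine the Erd\H os--K\'atai conjecture to an asymptotic formula.
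\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A function $f:\SN\to\SR$ is \textit{additive} when $f(mn)=f(m)+f(n)$ for all coprime $m$ and $n$. The Kubilius model attaches to $f$ independent random variables $Z_p$, one for each prime, where $Z_p$ takes the value $f(p^j)$ with probability $(1-1/p)p^{-j}$ for $j\ge0$. The distribution function of $\sum_{p\le y}Z_p$ is
\[
\F_y(u)=\prod_{p\le y}\Big(1-\frac1p\Big)\sum_{\substack{p|n\Rightarrow p\le y\\ f(n)\le u}}\frac1n .
\]
By the Erd\H os--Wintner theorem \cite{ew}, the values of $f$ have a limiting distribution $F$ precisely when $\sum_pZ_p$ converges almost surely, and $F$ is then the law of this series. We put $\F_\infty=F$. The concentration function of a distribution function $G$ is
\[
Q_G(\eps)=\sup_{u\in\SR}\{G(u+\eps)-G(u)\}.
\]

Ruzsa \cite{ruzsa} gave a concentration estimate valid for all additive functions, but much more is true when $f(p)$ tends to $0$ in a regular way. Erd\H os and K\'atai \cite{ek} took $f(p)=(\log p)^{-c}$ as a test case and conjectured that $Q_F(\eps)\asymp_c\eps^{1/c}$ for $c>1$. La Bret\`eche and Tenenbaum \cite{bt} confirmed this for large $c$, and Koukoulopoulos proved the full conjecture.

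\begin{theorem}[Koukoulopoulos \cite{k}]\label{k1}
If $c\ge1$ and $f$ is additive with $f(p)=(\log p)^{-c}$, then
\[
\eps^{1/c}\ll Q_F(\eps)\ll\min\Big\{\frac c{c-1},\log\frac1\eps\Big\}\eps^{1/c}\qquad(0<\eps\le1/2).
\]
\end{theorem}

For $0<c<1$ one has $Q_F(\eps)\asymp_c\eps$, an observation of Tenenbaum recorded in \cite{k}. The case $c=1$ was left open there. Our first result settles it, and gives the asymptotic behavior of $Q_F$ for every $c$.

\begin{theorem}\label{ekc}
Let $c>0$ and let $f$ be additive with $f(p)=(\log p)^{-c}$ for all primes $p$.
\begin{enumerate}
\item[(a)] We have $Q_F(\eps)\asymp\eps^{\min\{1,1/c\}}$ for $0<\eps\le1$, with absolute constants if $c\ge1/2$. If $c\le1$, then $F$ has a bounded density and $Q_F(\eps)\sim\|F'\|_\infty\,\eps$ as $\eps\to0$.
\item[(b)] If $c>1$, then $W:=\sup_{u\in\SR}\sum_{f(n)=u}1/n$ is finite and, with $\gamma$ denoting Euler's constant,
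\[
Q_F(\eps)\sim\frac{We^{-\gamma(1+1/c)}}{\Gamma(1+1/c)}\,\eps^{1/c}\qquad(\eps\to0).
\]
\end{enumerate}
\end{theorem}

\begin{rk}
For $f(n)=\sum_{p|n}(\log p)^{-c}$ we have $W=\sup_u\sum_{f(m)=u}\mu^2(m)/\varphi(m)$. If $m\ne m'$ are square-free, then $f(m)-f(m')$ is a non-zero analytic function of $c$. Hence $W=1$ for all but countably many $c$. There are exceptions, since $f(2)=f(15)$ for some $c>1$.
\end{rk}

The main theorem of \cite{k} concerns a much wider class of functions. Suppose that there are a set of primes $\P$, a number $c>0$ and a function $g:[2,\infty)\to(0,\infty)$ such that
\begin{equation}\label{size}
\sum_{p\notin\P}\frac1p\ll1,\qquad |f(p)|\le g(p)\quad(p\in\P),\qquad g(t)(\log t)^c\ \text{is non-increasing}.
\end{equation}
Then $F$ exists. For $\delta>0$, let $K(\delta)$ be the least prime $p$ with $g(p)\le\delta$.

\begin{theorem}[Koukoulopoulos \cite{k}]\label{k2}
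Assume \eqref{size} with $c\in[1,2]$ and with $g$ the smallest function that it allows. Assume also that, for some $A\ge1$,
\begin{equation}\label{oldspacing}
|f(p_2)-f(p_1)|\gg\min\Big\{\frac{g(p_2)(p_2-p_1)}{p_2\log p_2},\,g(p_2^A)\Big\}\qquad(p_1,p_2\in\P,\ p_1<p_2).
\end{equation}
Then, for $0<\eps\le1/2$ and $y\ge K(\eps)$,
\[
\frac1{\log K(\eps)}\ll Q_{\F_y}(\eps)\ll\frac{\min\{1/(c-1),\log(1/\eps)\}}{\log K(\eps)}.
\]
\end{theorem}

We close the gap between these two bounds for every $f$ to which they apply. We also allow any $c>0$, and we replace \eqref{oldspacing} by the weaker condition
\begin{equation}\label{spacing}
|f(p_2)-f(p_1)|\gg\frac{g(p_2^A)(p_2-p_1)}{p_2\log p_2}\qquad(p_1,p_2\in\P,\ p_1<p_2).
\end{equation}
The answer involves two quantities, the second of which is a sum over pairs of primes:
\begin{gather*}
H(\eps)=\sup_{\delta\ge\eps}\frac{\eps}{\delta\log K(\delta)},\\
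S(\eps)=\sum_{f(p)>\eps}\ \sum_{f(q)<-\eps}\frac{\eps}{pq\,(f(p)-f(q))\log K(\min\{f(p),-f(q)\})}.
\end{gather*}

\begin{theorem}\label{main}
Let $f$ be an additive function satisfying \eqref{size} and \eqref{spacing} for some $c>0$ and $A\ge1$. Let $\eps>0$ and $2\le y\le\infty$.
\begin{enumerate}
\item[(a)] We have
\[
\frac1{\log y}+H(\eps)\ll Q_{\F_y}(\eps)\ll\frac1{\log y}+\eps\int_\eps^\infty\frac{d\delta}{\delta^2\log K(\delta)} .
\]
\item[(b)] Suppose that at least one of the following holds:
\[
\text{\rm(i) } c\ge1;\qquad\text{\rm(ii) } g(t^2)\gg g(t)\ \ (t\ge2);\qquad\text{\rm(iii) } f(p)\ge0\ \ (p\in\P).
\]
Then
\begin{equation}\label{formula}
Q_{\F_y}(\eps)\asymp\frac1{\log y}+H(\eps)+S(\eps).
\end{equation}
In case {\rm(i)} we have $H(\eps)\asymp1/\log K(\eps)$, and in case {\rm(iii)} we have $S(\eps)\ll H(\eps)$.
\end{enumerate}
The implied constants depend only on $A$, on a positive lower bound for $c$, and on the implied constants in the hypotheses.
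\end{theorem}

In particular, if $f(p)\ge0$ on $\P$, then the lower bound in Theorem \ref{k2} is the true order, uniformly down to $c=1$.

\begin{rk}
Theorem \ref{main} gives only the bounds in (a) when $c<1$, $g$ is irregular and $f$ changes sign. Formula \eqref{formula} is false in that generality, as we show in Section \ref{example}.
\end{rk}

The formula becomes simpler when $|f(p)|$ is monotonic.

\begin{cor}\label{cor1}
Let $f$ be additive and suppose that the sequence $|f(p)|\log p$ is positive and non-increasing. Let $K$ be the least prime with $|f(K)|\le\eps$. For $y\ge K$ we have, with absolute constants,
\[
Q_{\F_y}(\eps)\asymp\frac1{\log K}+\eps\sum_{\substack{p<q<K\\ f(p)f(q)<0}}\frac1{pq\,|f(p)|\log q}.
\]
\end{cor}

\begin{proof}
Let $g(t)\log t=|f(p)|\log p$, where $p$ is the least prime $\ge t$. For $p_1<p_2$ we have
\[
|f(p_1)|-|f(p_2)|\ge g(p_2)\Big(\frac{\log p_2}{\log p_1}-1\Big)\ge\frac{g(p_2)(p_2-p_1)}{p_2\log p_2}.
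\]
So Theorem \ref{main}(b) applies with $c=A=1$, and $K(|f(q)|)=q$ for each prime $q$.
\end{proof}

For example, let $1\le c\le2$ and $f(p)=\pm(\log p)^{-c}$, with the minus sign when $p\equiv3\pmod4$. Corollary \ref{cor1} gives
\[
Q_F(\eps)\asymp\eps^{1/c}+\eps\sum_{q<K}\frac{(\log q)^{c-1}}q\asymp\eps^{1/c}\min\Big\{\frac1{c-1},\log\frac1\eps\Big\}\qquad(0<\eps\le1/2).
\]
Thus the upper bound in Theorem \ref{k2} is attained as well. We can also treat, for every $c>0$, the class considered in \cite{bt}.

\begin{cor}\label{cor2}
Let $c>0$ and let $f$ be additive, with $|f(p)|\asymp(\log p)^{-c}$ and $|f(p_2)-f(p_1)|\gg(p_2-p_1)/(p_2(\log p_2)^{c+1})$ for all primes $p_1<p_2$. Let $0<\eps\le1$. If $c\ne1$, then $Q_F(\eps)\asymp_c\eps^{\min\{1,1/c\}}$. If $c=1$, then
\[
Q_F(\eps)\asymp\eps\bigg(1+\sum_{\substack{p<q\le e^{1/\eps}\\ f(p)f(q)<0}}\frac{\log p}{pq\log q}\bigg).
\]
\end{cor}

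\begin{proof}
Take for $g$ a multiple of $(\log t)^{-c}$, so that $\log K(\delta)\asymp\max\{1,\delta^{-1/c}\}$. If $c\neq1$, the two bounds in Theorem \ref{main}(a) have the same order. If $c=1$, use part (b), noting that the pairs with $\log q\asymp1/\eps$ contribute $O(1)$ to the sum above.
\end{proof}

In Section \ref{model} we reduce Theorem \ref{main} to a problem about absolutely continuous measures. The lower and upper bounds are proved in Sections \ref{lower} and \ref{upper}, and Theorem \ref{ekc} in Section \ref{ekc proof}.

\subsection*{A heuristic argument}
The following discussion is only motivation. Sort the integers $n$ according to the size $\delta$ of the largest $|f(p)|$ with $p|n$. A dyadic range of $\delta$ has probability about $1/\log K(\delta)$, and it spreads $f(n)$ over an interval of length about $\delta$. So it puts a mass of about $\eps/(\delta\log K(\delta))$ on an interval of length $\eps$. This decomposition goes back to \cite{ek,k}, where the contributions of all the ranges are added. But if $f\ge0$, then $f(n)$ is itself typically of size $\delta$, so different ranges feed different intervals and only the largest contribution matters. This explains $H(\eps)$. The ranges can pile up only through cancellation, which needs two prime factors at which $f$ has opposite signs. This explains $S(\eps)$.

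A similar contrast between one-sided and two-sided jumps is known for self-decomposable laws \cite{sy}, and the same critical exponent appears for the random Dirichlet series of \cite{pppt}. Our difficulty is that the values $f(p)$ form a discrete set, about which we know only that it does not cluster. We overcome it by smoothing these values one block at a time, in the manner of Lindeberg's proof of the central limit theorem, and showing that the errors are summable.

\subsection*{Notation}
The letters $p$ and $q$ denote primes, and $I$ denotes an interval of length $|I|$. For a finite measure $\nu$ we put $Q(\nu)=\sup_u\nu((u,u+\eps])$. A random variable is identified with its law in expressions such as $Q(X)$ and $\nu*X$. For independent $X$ and $Y$ we have
\begin{equation}\label{basic}
\prob(Y=0)\,Q(X)\le Q(X+Y)\le Q(X).
\end{equation}
We use the Mecke formula \cite[Chapter 4]{lp}: if $\Pi$ is a Poisson process of intensity $\nu$, and $\Phi$ is non-negative or the sum below has finite absolute mean, then
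\[
\E\sum_{x\in\Pi}\Phi(x,\Pi)=\int\E\,\Phi(x,\Pi\cup\{x\})\,\nu(dx),
\]
points being counted with multiplicity. The analogous formula holds for sums over ordered pairs of distinct points, with a double integral on the right. The standard estimates on primes that we use can be found in \cite{ten}.

\section{Reduction to a continuous model}\label{model}

Throughout Sections \ref{model}--\ref{upper}, $f$ satisfies \eqref{size} and \eqref{spacing}, and we write $H=H(\eps)$ and $S=S(\eps)$.

\subsection*{Blocks of primes}
The spacing condition is used only through the following lemma, whose proof follows \cite{k}.

\begin{lemma}\label{short}
For $2\le z<w$ and any interval $I$, we have
\[
\sum_{\substack{p\in\P\cap(z,w]\\ f(p)\in I}}\frac1p\ll\frac{|I|}{g(w^{2A})}+\frac1{\sqrt z}.
\]
\end{lemma}

\begin{proof}
Consider first the primes of $\P\cap(t,t^2]$, and put $G=g(t^{2A})$. Any two of them satisfy $|f(p_2)-f(p_1)|\ge\kappa G(p_2-p_1)/(p_2\log t)$, for some constant $\kappa>0$. Let $\vartheta=|I|(\log t)/(\kappa G)$. If $\vartheta\le1/2$, then those with $f(p)\in I$ lie in $[(1-\vartheta)P,P]$, where $P$ is the largest of them. By the Brun--Titchmarsh inequality their number is $\ll\vartheta P/\log t+\sqrt P$, so their reciprocal sum is $\ll|I|/G+t^{-1/2}$. If $\vartheta>1/2$, we cover $I$ by $O(\vartheta)$ intervals for which the parameter equals $1/2$. Each contributes $O(1/\log t)$, so the same bound holds. Finally, sum over $t=z^{2^j}<w$, using $g(t^{2A})\ge g(w^{2A})(\log w/\log t)^c$.
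\end{proof}

If $t$ is large and $p>t$, then $g(p^{\log p})\ll g(t^{4A})(\log t)^{-c}$. Applying Lemma \ref{short} to the intervals $(t,t^2]$, we see that the odd primes $p\in\P$ with $|f(p)|\le g(p^{\log p})$ have reciprocal sum $O(1)$. We remove them, and the prime $2$, from $\P$. The lemma also shows that the primes $p\le w^{1/(2A)}$ of $\P$ with $|f(p)|\le g(w)$ have reciprocal sum $O(1)$. Since $|f(p)|\le g(w)$ for all $p\ge w$ in $\P$, it follows that
\begin{equation}\label{mertens}
\sum_{p\in\P,\ |f(p)|>g(w)}\frac1p=\log\log w+O(1)\qquad(w\ge2).
\end{equation}

Fix a large constant $L\ge2A$ with $L^c\ge2$. For $k\ge0$, put
\[
y_k=\exp(L^k),\qquad g_k=g(y_k),\qquad\B_k=\{p\in\P:g_{k+1}<|f(p)|\le g_k\}.
\]
The sets $\B_k$ partition $\P$. Let $\nu_k$ be the measure that gives mass $1/p$ to the point $f(p)$ for each $p\in\B_k$. Let $m_k$ be its total mass, and $m_k^\pm$ the masses of the two half-lines. With $\eta_k=\exp(-L^{k/2}/2)$, we have:
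\begin{enumerate}
\item[(P1)] $g_{k+1}\le g_k/2$, and $\nu_k$ is supported on $\{x:g_{k+1}<|x|\le g_k\}$;
\item[(P2)] $m_k\ge1$ and $m_0+\dots+m_{k-1}=k\log L+O(1)$;
\item[(P3)] $\nu_k(I)\ll|I|/g_{k+2}+\eta_k$ for every interval $I$.
\end{enumerate}
Here (P1) is clear, and (P2) follows from \eqref{mertens} if $L$ is large enough. Every $p\in\B_k$ satisfies $g(p)>g_{k+1}$ and $g(p^{\log p})<g_k$, so that $\exp(L^{k/2})<p<y_{k+1}$. Thus (P3) follows from Lemma \ref{short}. Note that $\eta_k\ll_CL^{-Ck}$ for every $C$.

Set
\[
a_k=\min\{1,\eps/g_k\},\qquad h_k=a_kL^{-k},\qquad J=\min\{k\ge0:g_k\le\eps\}.
\]
As $g$ is strictly decreasing, $\log K(g_k)\asymp L^k$. More generally, $\log K(\delta)\asymp L^k$ when $k$ is the least index with $g_k\le\delta$. Together with the identity $a_k=\eps\int_{\max\{\eps,g_k\}}^\infty\delta^{-2}d\delta$, this gives
\begin{equation}\label{Hh}
H\asymp\sup_{k\ge0}h_k,\qquad\sum_{k\ge0}h_k\ll\eps\int_\eps^\infty\frac{d\delta}{\delta^2\log K(\delta)}.
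\end{equation}

\subsection*{Poisson variables}
Let $N_p$ be independent Poisson variables with means $1/p$, and put
\[
X_k=\sum_{p\in\B_k}f(p)N_p,\qquad V_k=\sum_{j\ge k}X_j.
\]
Thus $X_k$ is the sum of the points of a Poisson process of intensity $\nu_k$. We call these points the \textit{jumps of block $k$}, and say that the block is \textit{empty} if it has none.

\begin{lemma}\label{compare}
Let $(T_p)$ and $(T'_p)$ be sequences of independent random variables with almost surely convergent sums. Suppose that the law of $T_p$ is at least $1-e_p$ times the law of $T_p'$, where $0\le e_p\le1/2$ and $\sum e_p<\infty$, and that $\prob(T_p'=0)\ge1/2$ whenever $e_p>0$. Then $Q(\sum T_p)=\exp(O(\sum e_p))\,Q(\sum T'_p)$.
\end{lemma}

\begin{proof}
Choose a random set $D$, containing each $p$ independently with probability $e_p$. We may realize $T_p$ as $T'_p$ for $p\notin D$, and as some other independent variable for $p\in D$. The event $D=\emptyset$ gives the lower bound. For each finite $D$, \eqref{basic} gives $Q(\sum_{p\notin D}T'_p)\le2^{|D|}Q(\sum T'_p)$. Since $\E\,2^{|D|}=\prod(1+e_p)$, the upper bound follows.
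\end{proof}

Both $Z_p$ and $f(p)N_p$ can be compared in this way, with $e_p=1/p^2$, to the variable that equals $f(p)$ with probability $1/(p+1)$ and $0$ otherwise. Both can also be compared to $0$, with $e_p=1/p$. Let $n$ be the least index with $y_n\ge y$. By (P2), the set $\B_0\cup\dots\cup\B_{n-1}\subset[2,y_n]$ differs from the set of primes $\le y$ by a set of reciprocal sum $O(1)$. Therefore
\begin{equation}\label{poisson}
Q_F(\eps)\asymp Q(V_0),\qquad Q_{\F_y}(\eps)\asymp Q(X_0+\dots+X_{n-1}).
\end{equation}

\subsection*{Smoothing}
The rest of this section uses only (P1)--(P3). Add to each jump of block $k$ an independent variable, uniform on the centered interval of length $\eta_kg_{k+2}$. The new jumps form a Poisson process. Its intensity $\tnu_k$ gives the same masses $m_k^\pm$ to the half-lines, is supported on $\{3g_{k+1}/4<|x|\le2g_k\}$, and has density $O(1/g_{k+2})$ by (P3). Let $Y_k$ be the sum of the new jumps of block $k$, and put
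\[
U_k=\sum_{j\ge k}Y_j,\qquad Q_0=Q(U_0).
\]
By \eqref{basic} and (P2),
\begin{equation}\label{drop}
Q(U_l)\ll L^lQ_0,\qquad Q(V_l)\ll L^lQ(V_0).
\end{equation}
As $\E|U_l|\ll g_l$, Markov's inequality and the pigeonhole principle give $Q(U_l)\gg a_l$. Hence, much as in the lower bounds of \cite{bt,k},
\begin{equation}\label{easy}
Q_0\gg h_l\qquad(l\ge0).
\end{equation}
If $Z$ is independent of block $k$ and $I=(u,u+\eps]$, then the Mecke formula gives
\begin{equation}\label{first}
\prob(\text{block $k$ is not empty},\ X_k+Z\in I)\le\int\prob(x+X_k+Z\in I)\,\nu_k(dx)\le Q(\nu_k*Z).
\end{equation}
The same holds with $Y_k$ and $\tnu_k$ in place of $X_k$ and $\nu_k$.

\begin{lemma}\label{gap}
Let $0<\alpha<1$ and $k,l\ge0$, and put $\tau=(g_l+\eps)/g_{k+2}+\eta_k$. If $\nu\in\{\nu_k,\tnu_k\}$ and $Z\in\{U_l,V_l\}$, then $Q(\nu*Z)\ll_\alpha\tau^\alpha Q(Z)$.
\end{lemma}

\begin{proof}
We may assume that $\tau<1$. Let $\sigma$ be the intensity of the jumps of $Z$, and let $I=(u,u+\eps]$. By the Mecke formula,
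\[
\big|\E[Z\mathbf 1_I(Z)]\big|=\Big|\int x\,\prob(Z+x\in I)\,\sigma(dx)\Big|\ll g_lQ(Z).
\]
With $d=g_l+\eps$, we deduce that $\prob(Z\in I)\ll Q(Z)\,d/(d+|u|)$. Every interval of length $d$ has $\nu$-measure $O(\tau)$, and $\nu$ has total mass $O(1)$. Treating separately the range $|u-x|\le d/\tau$, we find that $\int d\,(d+|u-x|)^{-1}\nu(dx)\ll\tau\log(2/\tau)$ for every $u$. The lemma follows.
\end{proof}

\begin{lemma}\label{component}
For each $R\ge1$ there is $D=D(R)\ge1$ with the following property. If $g_k\le Rg_{k+2}$, then there is a sign $s$ such that, for every $T>D$, the law of $sY_k/g_k$ is at least $\kappa(R,T)>0$ times Lebesgue measure on $[D,T]$.
\end{lemma}

\begin{proof}
Choose $s$ with $m_k^s\ge1/2$. Let $\psi$ be the density of $|x|/g_k$, where $x$ is a jump of block $k$ conditioned to have sign $s$. It is supported on $[0,2]$ and bounded by some $M\ll R$. So its mean $\mu$ lies in $[1/(2M),2]$, and its variance $\sigma^2$ is $\asymp_M1$.

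For any real $\xi$ and $\alpha$, the set of $x\in[0,2]$ for which $\xi x-\alpha$ is within $\vartheta$ of $2\pi\mathbb Z$ has measure $\ll\vartheta(1+1/|\xi|)$. Taking for $\vartheta$ a small multiple of $\min\{1,|\xi|\}/M$, we get $1-|\widehat\psi(\xi)|\gg_M\min\{1,\xi^2\}$. Also $\int|\widehat\psi|^2\ll M$. Fourier inversion and Taylor's formula therefore give the local limit theorem
\[
\psi^{*n}(x)=\frac{e^{-(x-n\mu)^2/(2n\sigma^2)}}{\sigma\sqrt{2\pi n}}+o(n^{-1/2})\qquad(n\to\infty),
\]
uniformly in $x$ and $\psi$ for fixed $M$. Thus $\psi^{*n}(x)\gg n^{-1/2}$ whenever $n\ge n_0(M)$ and $|x-n\mu|\le2$. Let $D=2n_0(M)$. Given $x\in[D,T]$, take $n=\lfloor x/\mu\rfloor\in[n_0(M),2MT]$. With probability $\gg_{R,T}1$, block $k$ has exactly $n$ jumps, all of sign $s$. This proves the lemma.
\end{proof}

We can now show that smoothing does not change the order of the concentration.

\begin{theorem}\label{transfer}
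Under {\rm(P1)--(P3)} we have $Q(V_0)\asymp Q(U_0)$, uniformly for $\eps>0$.
\end{theorem}

\begin{proof}
Let $\phi(x)=\max\{0,1-|x|/\eps\}$ and $Q^*(X)=\sup_u\E\,\phi(X-u)$, so that $Q/2\le Q^*\le2Q$. We claim that
\begin{equation}\label{swap}
\Delta_k:=\sup_u\big|\E\,\phi(X_k+U_{k+1}-u)-\E\,\phi(Y_k+U_{k+1}-u)\big|\ll2^{-k}Q_0\qquad(k\ge1).
\end{equation}
Granting this, replace $Y_k$ by $X_k$ successively for $k=k_0,k_0+1,\dots$ We obtain
\[
|Q^*(V_{k_0})-Q^*(U_{k_0})|\le\sum_{k\ge k_0}\Delta_k\le Q_0/4
\]
if $k_0$ is a large enough constant. Since $Q^*(U_{k_0})\ge Q_0/2$, it follows that $Q(V_{k_0})\asymp Q(U_{k_0})$. The theorem then follows from \eqref{basic} and \eqref{drop}.

To prove \eqref{swap}, note that $X_k=Y_k$ if block $k$ is empty, and that $\E|X_k-Y_k|\ll\eta_kg_{k+2}$. Put $l=Bk$ and $n=B'k$, where $B\ge3$ and $B'\ge4B$ are integer constants to be chosen. There are three cases.

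\textit{Case 1: $g_n+\eps\le L^{-4n}g_{k+2}$.} By \eqref{first}, Lemma \ref{gap} with $\alpha=1/2$, and \eqref{drop},
\[
\Delta_k\ll Q(\nu_k*U_n)+Q(\tnu_k*U_n)\ll L^{-2n}\cdot L^nQ_0\ll2^{-k}Q_0.
\]

\textit{Case 2: $g_n\le\eps$ and $g_{k+2}\le2L^{4n}\eps$.} Here $\Delta_k\le\E|X_k-Y_k|/\eps\ll\eta_kL^{4n}$, while $Q_0\gg L^{-n}$ by \eqref{easy}. So \eqref{swap} holds.

\textit{Case 3: $g_n>\eps$ and $g_{k+2}\le2L^{4n}g_n$.} Let $\mathcal E$ be the event that blocks $k+1,\dots,l-1$ are all empty. Its probability is $\asymp L^{k-l}$. We argue as in Case 1, with $U_l$ in place of $U_n$ and with $\tau\ll2^{k-l}$. This shows that $\mathcal E$ contributes
\[
\ll L^{k-l}\cdot2^{(k-l)/2}\cdot L^lQ_0
\]
to $\Delta_k$. We fix $B$ so large that this is $\ll2^{-k}Q_0$.

Outside $\mathcal E$, one of these blocks has a jump, and the density of that jump is $O(1/g_{l+1})$. Hence, by \eqref{easy},
\[
\Phi(x):=\E\big[\mathbf 1_{\mathcal E^c}\,\phi(x+Y_{k+1}+\dots+Y_{l-1}-u)\big]\ll a_{l+1}\ll L^lQ_0\qquad(x\in\SR).
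\]
It remains to bound $|\E\,\Phi(X_k+U_l)-\E\,\Phi(Y_k+U_l)|$. We have
\[
\prod_{j=l}^{n-2}\frac{g_j}{g_{j+2}}\le\Big(\frac{g_{k+2}}{g_n}\Big)^2\le L^{10n}.
\]
The product has at least $n/2$ factors, all greater than $1$, so at least $n/4$ of them are $\le L^{40}$. For each such $j$, Lemma \ref{component} shows that the law of $Y_j$ is a mixture in which the uniform law on an interval of length $g_j$ has weight $\kappa$. Here $\kappa\in(0,1)$ does not depend on $B$ or $B'$. With probability at least $1-(1-\kappa)^{n/4}$, one of these $Y_j$ is drawn from its uniform component. Consequently, the total variation distance between $U_l$ and $U_l+t$ is at most $(1-\kappa)^{n/4}+|t|/g_n$. Conditioning on block $k$, we conclude that
\[
|\E\,\Phi(X_k+U_l)-\E\,\Phi(Y_k+U_l)|\ll L^lQ_0\big((1-\kappa)^{n/4}+\eta_kL^{4n}\big).
\]
This is $\ll2^{-k}Q_0$ once $B'$ is fixed large enough in terms of $B$. The proof of \eqref{swap} is complete.
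\end{proof}

\section{The lower bound in Theorem \ref{main}}\label{lower}

The term $n=1$ in the definition of $\F_y$ shows that $Q_{\F_y}(\eps)\gg1/\log y$. Moreover,
\[
Q_{\F_y}(\eps)\ge Q_F(\eps)\asymp Q_0\gg H,
\]
by \eqref{basic}, \eqref{poisson}, Theorem \ref{transfer}, \eqref{easy} and \eqref{Hh}. This proves the lower bound in part (a). For part (b) we must show that $S\ll Q_0$. We begin by expressing $S$ in terms of
\[
b_{k,j}=m_k^+m_j^-+m_k^-m_j^+,\qquad\beta_i=\min\{m_i^++m_{i+1}^+,\ m_i^-+m_{i+1}^-\}.
\]

\begin{lemma}\label{S}
We have
\begin{equation}\label{S1}
S\ll\sum_{f(q)<-\eps}\frac{\eps}{q|f(q)|\log K(|f(q)|)}
\end{equation}
and
\begin{equation}\label{S2}
\sum_{k\le j\le J-2}a_kL^{-j}b_{k,j}\ll S\ll H+\sum_{i<J}\beta_ih_{i+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $w(a,b)=\eps/((a+b)\log K(\min\{a,b\}))$. We claim that
\begin{equation}\label{fixed}
\sum_{|f(p)|>\eps}\frac{w(|f(p)|,b)}p\ll\frac{\eps}{b\log K(b)}\le H\qquad(b>\eps).
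\end{equation}
We always have $w(a,b)\le\eps/(b\log K(b))$, which deals with $p\notin\P$. A block with $g_k\le b$ contributes $\ll\eps L^{-k}/b$, and a block with $g_k>b$ contributes $\ll\eps/((g_{k+1}+b)\log K(b))$. Summing over $k$ gives \eqref{fixed}, and hence \eqref{S1}.

By \eqref{fixed}, the pairs with a member outside $\P$ contribute $O(H)$ to $S$. Suppose that $p\in\B_k$ and $q\in\B_j$ with $k\le j$, and that $|f(p)|,|f(q)|>\eps$. The last condition forces $j<J$, and it is automatic if $j\le J-2$. Then
\[
a_kL^{-j}\ll w(|f(p)|,|f(q)|)\ll a_{k+1}L^{-j}.
\]
This proves the first inequality in \eqref{S2}, and shows that $S\ll H+\sum_{k\le j<J}a_{k+1}L^{-j}b_{k,j}$.

Next, $b_{k,j}\ll\beta_k+\dots+\beta_j$. This is trivial if one of these $\beta_i$ is at least $1/2$. Otherwise, since $m_{i+1}\ge1$, the same sign $s$ realizes the minimum in all of them, and then $b_{k,j}\ll m_k^s+m_j^s\le\beta_k+\beta_j$. Finally, for $i<J$ we have $\sum_{k\le i}a_{k+1}\ll a_{i+1}$ by (P1), and $\sum_{j\ge i}L^{-j}\ll L^{-i}$. The second inequality in \eqref{S2} follows.
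\end{proof}

In case (iii), every $q$ with $f(q)<0$ lies outside $\P$. So \eqref{S1} gives $S\ll H$, and we are done.

Given $R\ge2$, call an index $j$ \textit{steep} if $g_j>Rg_{j+1}$. In cases (i) and (ii) there is a constant $R$ such that
\begin{equation}\label{steep}
\sum_{j\text{ steep}}h_{j+1}\ll H.
\end{equation}
Indeed, in case (ii) we can choose $R$ so that no index is steep. In case (i) we take $R=2L$. Since $g_{j+1}\le g_j/L$, the sequence $h_0,\dots,h_{J-1}$ is non-decreasing, and $h_{j+1}\ge2h_j$ for each steep $j<J-1$. As $h_j=L^{-j}$ for $j\ge J$, we obtain \eqref{steep}. We also see that $H\asymp L^{-J}\asymp1/\log K(\eps)$ in case (i), as the theorem asserts.

Let $D=D(R^2)$ be as in Lemma \ref{component}. Fix a constant $r$ so large that $2^{r-4}\ge D$ and
\[
\prob(|U_{i+r+1}|\le g_{i+2}/4)\ge1/2\qquad(i\ge0).
\]
This is possible because $\E|U_{i+r+1}|\ll2^{-r}g_{i+2}$. Call $i$ \textit{good} if $i<J-4$ and none of $i,\dots,i+r+1$ is steep. Since $h_{i+1}\le L^{j-i}h_{j+1}$ for $j\ge i$, relation \eqref{steep} shows that the indices that are not good contribute $O(H)$ to the last sum in \eqref{S2}.

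Let $i$ be good, and let $s$ be the sign that Lemma \ref{component} provides for block $i+r$. Let $\mathcal G_i$ be the event that the following three conditions hold:
\begin{itemize}
\item blocks $0,\dots,i+r-1$ have exactly one jump $x$ between them, and it belongs to block $i$ or $i+1$ and has sign $-s$;
\item $|U_{i+r+1}|\le g_{i+2}/4$;
\item $U_0=x+Y_{i+r}+U_{i+r+1}$ lies in $(0,\eps]$.
\end{itemize}
The first two conditions are independent, and they hold together with probability $\gg L^{-i}\beta_i$. Assume that they do. We have $3g_{i+2}/4<|x|\le2g_i$ and $\eps<g_{i+4}\le g_{i+2}/4$. So the third condition asks that $sY_{i+r}$ lie in a given interval of length $\eps$ inside
\[
[g_{i+2}/4,\,3g_i]\subset[Dg_{i+r},\,3R^rg_{i+r}].
\]
By Lemma \ref{component}, this has probability $\gg\eps/g_{i+r}\ge a_{i+1}$. Therefore $\prob(\mathcal G_i)\gg\beta_ih_{i+1}$.

On $\mathcal G_i$ the first non-empty block is $i$ or $i+1$, so at most two of these events occur at once. Hence
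\[
\sum_{i\text{ good}}\beta_ih_{i+1}\ll\prob(0<U_0\le\eps)\le Q_0.
\]
By \eqref{S2} we get $S\ll H+Q_0\ll Q_0$, which completes the proof of the lower bound.

\section{The upper bound in Theorem \ref{main}}\label{upper}

The following lemma makes rigorous the heuristic argument of the introduction.

\begin{lemma}\label{up}
Under {\rm(P1)--(P3)}, for each fixed $\rho\in(0,1)$, we have
\[
Q(U_0)\ll_\rho\sup_{k\ge0}h_k+\sum_{0\le k\le j}\rho^{j-k}h_{j+2}b_{k,j}.
\]
\end{lemma}

\begin{proof}
Let $I=(u,u+\eps]$ and $v=|u|+\eps$, and let $n$ be the least index with $g_n\le4v$. Let $\pi_k$ be the probability that $U_0\in I$ and that block $k$ is the first non-empty one. Then $\prob(U_0\in I)=\sum_k\pi_k$.

First we treat $k\ge n-1$. If $|u|\le2\eps$, then $g_n\le12\eps$, and so $\sum_{k\ge n-1}\pi_k\ll L^{-n}\ll h_n$. Suppose that $|u|>2\eps$. By \eqref{first}, we have $\pi_k\ll L^{-k}\,\E\,\tnu_k(I-U_k)$. The quantity $\tnu_k(I-U_k)$ is $O(a_{k+2})$, and it vanishes unless $|U_k|+2g_k\ge|u|-\eps\ge v/3$. Markov's inequality gives
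\[
\pi_k\ll h_{k+2}\min\{1,g_k/v\}.
\]
Thus $\sum_{k\ge n-1}\pi_k\ll\sup_kh_k$ in both cases.

Now let $k\le n-2$, so that $g_{k+1}>4v$. Let $\Lambda_j$ be the sum of the absolute values of all the jumps in blocks $j,j+1,\dots$ Suppose that the event defining $\pi_k$ occurs, and let $x$ be a jump of block $k$. Since $|x|>3g_{k+1}/4$ and $|U_0|\le v<g_{k+1}/4$, the jumps of sign opposite to $x$ have total size at least $g_{k+1}/2$. If $j\ge k$ is the first block containing such a jump $x'$, then $\Lambda_j\ge g_{k+1}/2$. The Mecke formula for the pair $(x,x')$ yields
\[
\pi_k\ll L^{-k}\sum_{j\ge k}\iint_{xx'<0}\prob\big(U_k+x+x'\in I,\ \Lambda_j+4g_j\ge g_{k+1}/2\big)\,\tnu_k(dx)\,\tnu_j(dx').
\]
Fix the value of $U_k$ and the sign $s$ of $x$. Integrating first in $x$, or first in $x'$, we see that the pairs with $U_k+x+x'\in I$ have measure $\ll a_{j+2}\min\{m_k^s,m_j^{-s}\}$. This minimum is at most $2b_{k,j}$. That is clear if one of its two terms is at least $1/2$, and otherwise $b_{k,j}\ge m_k^{-s}m_j^s\ge1/4$. Furthermore,
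\[
\E\,e^{\Lambda_j/g_j}=\exp\Big\{\sum_{i\ge j}\int(e^{|x|/g_j}-1)\,\tnu_i(dx)\Big\}\ll1,
\]
so that $\prob(\Lambda_j+4g_j\ge g_{k+1}/2)\ll\exp(-2^{j-k-2})$ by (P1). Therefore
\[
\pi_k\ll\sum_{j\ge k}L^{j-k}\exp(-2^{j-k-2})\,h_{j+2}b_{k,j}\ll_\rho\sum_{j\ge k}\rho^{j-k}h_{j+2}b_{k,j}.
\]
Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We first show that
\begin{equation}\label{upy}
Q_{\F_y}(\eps)\ll_\rho\frac1{\log y}+H+\sum_{k\le j}\rho^{j-k}h_{j+2}b_{k,j}.
\end{equation}
For $y=\infty$, this follows from \eqref{poisson}, Theorem \ref{transfer} and Lemma \ref{up}. For $y<\infty$, let $n$ be as in \eqref{poisson}, and choose $\lambda\in(0,1)$ so small that $\prob(\lambda|V_n|\le\eps)\ge1/2$. Then
\[
Q_{\F_y}(\eps)\ll Q(X_0+\dots+X_{n-1}+\lambda V_n).
\]
For every $k\ge n$, multiply $g_k$ and the jumps of block $k$ by $\lambda$. This preserves (P1)--(P3), with the same constants, and it does not change the numbers $b_{k,j}$. The new $h_k$ equals the old one for $k<n$, and is at most $L^{-k}$ for $k\ge n$. Since $L^n\asymp\log y$, Theorem \ref{transfer} and Lemma \ref{up} for the new measures give \eqref{upy}.

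Part (a) follows from \eqref{upy} and \eqref{Hh}, because $b_{k,j}\ll1$. In case (iii) of part (b), all the $b_{k,j}$ vanish and there is nothing more to prove.

In cases (i) and (ii), let $R$ be as in \eqref{steep} and take $\rho=1/(2R)$. We split the sum in \eqref{upy} into three parts. The terms with $j\ge J-1$ contribute $\ll L^{-J}\ll H$. If $j\le J-2$ and none of $k,\dots,j+1$ is steep, then $a_{j+2}\le R^{j+2-k}a_k$. So $\rho^{j-k}h_{j+2}\ll a_kL^{-j}$, and these terms contribute $O(S)$ by \eqref{S2}. For each remaining term, let $i$ be the last steep index in $[k,j+1]$. Then $h_{j+2}\le R^{j+1-i}h_{i+1}$, and so $\rho^{j-k}h_{j+2}\ll2^{k-j}h_{i+1}$. These terms contribute
\[
\ll\sum_{i\text{ steep}}h_{i+1}\sum_{k\le i}\sum_{j\ge i-1}2^{k-j}\ll H,
\]
by \eqref{steep}. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{The function of Erd\H os and K\'atai}\label{ekc proof}

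\begin{proof}[Proof of Theorem \ref{ekc}]
(a) Let $\P$ be the set of all primes and $g(t)=(\log t)^{-c}$. Then \eqref{size} holds with the exponent $\min\{c,1/2\}$. By the mean value theorem, \eqref{spacing} holds with $A=1$ and implied constant $\min\{c,1\}$. Since $\log K(\delta)\asymp\max\{1,\delta^{-1/c}\}$, we have $H(\eps)\asymp\eps^{\min\{1,1/c\}}$ for $\eps\le1$. Case (iii) of Theorem \ref{main}(b) gives the first assertion. If $c\le1$, it follows that $F$ is Lipschitz. Then $Q_F(\eps)\le\|F'\|_\infty\eps$, and $\liminf_{\eps\to0}Q_F(\eps)/\eps\ge F'(u)$ wherever $F$ is differentiable. This gives the second assertion.

(b) Put $\theta=1/c<1$ and $C=e^{-\gamma(1+\theta)}/\Gamma(1+\theta)$. Implied constants may now depend on $c$. In the present case $\B_j$ is the set of primes in $[y_j,y_{j+1})$, $g_j=L^{-cj}$ and $L^{-J}\asymp\eps^\theta$. We fix a large $k$ and let $\eps\to0$. Put $T=\sum_{p<y_k}Z_p$, independent of $V_k$. By Lemma \ref{compare},
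\begin{equation}\label{TV}
Q_F(\eps)=(1+O(1/y_k))\,Q(T+V_k).
\end{equation}
The largest atom of $T$ has mass $P_kW_k$, where
\[
P_k=\prod_{p<y_k}\Big(1-\frac1p\Big),\qquad W_k=\max_u\sum_{\substack{p|n\Rightarrow p<y_k\\ f(n)=u}}\frac1n .
\]
Note that $W_k$ increases to $W$ as $k\to\infty$.

First we find the distribution of $V_k$ near $0$. Let $s\to\infty$ and $Y=\exp(s^\theta)$. Mertens' estimate and partial summation give
\begin{align*}
-\log\E\,e^{-sV_k}&=\sum_{p\ge y_k}\frac{1-e^{-sf(p)}}p\\
&=\sum_{y_k\le p\le Y}\frac1p+\theta\Big(\int_0^1\frac{1-e^{-x}}x\,dx-\int_1^\infty\frac{e^{-x}}x\,dx\Big)+o(1).
\end{align*}
The expression in parentheses equals $\gamma$. By Mertens' product formula, we get $\E\,e^{-sV_k}\sim\lambda_kP_k^{-1}e^{-\gamma(1+\theta)}s^{-\theta}$, where $\lambda_k=\prod_{p\ge y_k}e^{-1/p}(1-1/p)^{-1}=1+O(1/y_k)$. Karamata's Tauberian theorem \cite[\S XIII.5]{feller} says that, for a non-negative random variable $V$, the relation $\E\,e^{-sV}\sim as^{-\theta}$ as $s\to\infty$ implies $\prob(V\le v)\sim av^\theta/\Gamma(1+\theta)$ as $v\to0$. Hence
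\begin{equation}\label{near}
\prob(V_k\le v)\sim C\lambda_kP_k^{-1}v^\theta\qquad(v\to0^+).
\end{equation}

Next we show that there is $M=M(k)$ such that, for all small $\eps$ and all $I=(u,u+\eps]$,
\begin{equation}\label{far}
\prob(V_k\in I,\ V_k>M\eps)\ll L^{-k}\eps^\theta,
\end{equation}
with an implied constant independent of $k$. Put $\kappa=(c-1)/2$, $r=\lceil2k/\kappa\rceil$ and $B=1+\lceil2/\kappa\rceil$. For $k\le j<J-r$, let $l=\min\{Bj,J\}$. We apply Lemma \ref{gap} to $\nu_j*V_l$, with $\alpha=(1+\theta)/2$ and $\tau\ll L^{-c(l-j)}$. By \eqref{drop} and part (a), we have $Q(V_l)\ll L^l\eps^\theta$. So, by \eqref{first}, the probability that $V_k\in I$ and that $j$ is the first non-empty block from $k$ onwards is
\[
\ll L^{k-j}Q(\nu_j*V_l)\ll L^{k-\kappa(l-j)}\eps^\theta\le L^k\big(L^{-2j}+L^{-\kappa(J-j)}\big)\eps^\theta.
\]
The sum of these bounds over $k\le j<J-r$ is $O(L^{-k}\eps^\theta)$. By Markov's inequality, the probability that all these blocks are empty and that $V_{J-r}>M\eps$ is
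\[
\ll L^{k-J+r}\frac{g_{J-r}}{M\eps}\ll\frac{L^{k+r+cr}}M\,\eps^\theta.
\]
Taking $M=L^{2k+r+cr}$ proves \eqref{far}.

The function $v^\theta$ is subadditive. So \eqref{near} shows that, uniformly in $I$,
\[
\prob(V_k\in I,\ V_k\le M\eps)\le(C\lambda_kP_k^{-1}+o(1))\eps^\theta.
\]
If $T+V_k\in I$ and $V_k\le M\eps$, then $T$ lies in a given interval of length $(M+1)\eps$. As $\eps\to0$, the largest probability of such an interval tends to the mass $P_kW_k$ of the largest atom. Together with \eqref{far}, this yields
\[
Q(T+V_k)\le\big(C\lambda_kW_k+O(L^{-k})+o(1)\big)\eps^\theta.
\]
In the other direction, $Q(T+V_k)\ge P_kW_k\,\prob(0<V_k\le\eps)=(C\lambda_kW_k+o(1))\eps^\theta$. By \eqref{TV}, the lower and upper limits of $Q_F(\eps)/\eps^\theta$ are both
\[
CW_k(1+O(1/y_k))+O(L^{-k}).
\]
Part (a) now shows that $W_k$ is bounded, and letting $k\to\infty$ completes the proof.
\end{proof}

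\section{A counterexample}\label{example}

We finish by showing that the extra assumption in Theorem \ref{main}(b) cannot simply be omitted.

\begin{theorem}
There is an additive function satisfying \eqref{size} and \eqref{spacing} with $c=1/2$, for which $H(\eps)+S(\eps)\ll\eps$ for all $\eps>0$, whereas $Q_F(\eps)\gg\eps\sqrt{\log(1/\eps)}$ for $\eps=e^{-n^2}$ and all large integers $n$.
\end{theorem}

\begin{proof}
Let $G(s)=e^{-s/2}$ for $s\le1$, and $G(s)=e^{-(s+i^2)/2}$ for $i^2<s\le(i+1)^2$, $i\ge1$. For $i\ge2$, let $E_i=(i^2-1,i^2]$, and note that $G(i^2-1)=e^{i-i^2}$. Define
\[
\psi(s)=e^{i-i^2}-e^{-i^2}(s-i^2+1)\qquad(s\in E_i),
\]
and $\psi(s)=G(s)$ for all other $s$. Write $s_p=\log\log p$. Put $f(p)=-\psi(s_p)$ if $p\equiv3\pmod4$ and $s_p$ lies in some $E_i$, and $f(p)=\psi(s_p)$ otherwise. Let $f(n)=\sum_{p|n}f(p)$ and $g(t)=2G(\log\log t)$.

Then \eqref{size} holds with $c=1/2$ and $\P$ the set of all primes. The function $\psi$ is decreasing, and $-\psi'(s)\ge G(s+1)/2$ wherever it is differentiable. So \eqref{spacing} holds with $A=e$. Since $g(t)\log t\gg1$, we have $H(\eps)\ll\eps$. If $s_q\in E_i$, then $|f(q)|\asymp e^{i-i^2}$ and $\log K(|f(q)|)\gg e^{i^2}$. Thus \eqref{S1} gives $S(\eps)\ll\eps\sum_ie^{-i}\ll\eps$.

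Now let $\eps=e^{-n^2}$ and $n/2\le i<n$. If $C$ is a large constant, then by Markov's inequality the variable $Z=\sum_{s_p>i^2+C}Z_p$ satisfies $|Z|\le e^{-i^2}/8$ with probability at least $1/2$. Take primes $p\equiv1$ and $q\equiv3\pmod4$ with $s_p,s_q\in E_i$. With probability $\gg e^{-i^2}/(pq)$, these are the only primes $p'$ with $s_{p'}\le i^2+C$ and $Z_{p'}\ne0$. In that case the whole series equals
\[
e^{-i^2}(s_q-s_p)+Z.
\]
Fix $p$ with $s_p$ in the middle third of $E_i$, and fix $Z$ with $|Z|\le e^{-i^2}/8$. The series lies in $(0,\eps]$ when $s_q$ belongs to a certain subinterval of $E_i$ of length $\eps e^{i^2}$. By the prime number theorem modulo $4$,
\[
\sum_{q\le x,\ q\equiv3\ (\mathrm{mod}\ 4)}\frac1q=\frac12\log\log x+\mathrm{const}+O((\log x)^{-5}),
\]
and the error term is $o(\eps)$ when $\log\log x\in E_i$. So the admissible $q$ have reciprocal sum $\gg\eps e^{i^2}$. Summing over $p$, we obtain an event of probability $\gg\eps$ on which the series lies in $(0,\eps]$. These events are disjoint for different $i$, whence $Q_F(\eps)\gg n\eps$.
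\end{proof}

\end{document}
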